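\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Embed}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\met}{Met}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\newcommand{\metk}{\met_{K\equiv k}}

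\title[Constant curvature metrics on $3$-manifolds]{A simpler proof that spaces of constant curvature metrics on $3$-manifolds are contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamler and Kleiner proved that the metrics of constant curvature $\pm1$ on a closed $3$-manifold other than $S^3$ and $RP^3$ form a contractible space. We give a simpler proof from the same foundations. Singular Ricci flow sends each metric to a constant curvature metric that is only partially defined. We observe that, by McCord's local criterion, the space of such partial metrics is weakly equivalent to the space of global ones. The flow then has only to produce one good component in one time slice, and we prove directly that it does.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed connected smooth $3$-manifold $X$, write $\Diff(X)$ for the diffeomorphism group, $\met(X)$ for the space of Riemannian metrics, and $\metk(X)$ for the subspace of metrics with sectional curvature identically $k$. All three carry the $C^\infty$-topology. The Generalized Smale Conjecture says that $\isom(X,g)\hookrightarrow\Diff(X)$ is a homotopy equivalence whenever $g$ has constant curvature $\pm1$.

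Hatcher proved this for $S^3$ \cite{Hat83}. The hyperbolic case is due to Hatcher and Ivanov for Haken manifolds \cite{Hat76,Iv} and to Gabai in general \cite{Ga}. Several families of spherical space forms were handled by topological methods; see \cite{HKMR}. Bamler and Kleiner \cite{BK1} then covered every case except $RP^3$ by proving the theorem below. Their later and much longer argument \cite{BK3} includes $S^3$ and $RP^3$, and Ketover and Liokumovich have a min-max proof for lens spaces \cite{KeL}.

\begin{theorem}[Bamler--Kleiner]\label{thm_main}
Suppose that a closed connected $3$-manifold $X$, orientable or not, carries a metric $g_X$ of constant curvature $k\in\{\pm1\}$ and is diffeomorphic to neither $S^3$ nor $RP^3$. Then $\metk(X)$ is contractible.
\end{theorem}

The conjecture for $X$ follows, since $\Diff(X)\to\metk(X)$ is a principal $\isom(X,g_X)$-bundle (Lemma~\ref{lem_restriction}).

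The purpose of this paper is to simplify the proof of Theorem~\ref{thm_main}. We keep the central idea of \cite{BK1}, which is to carry a limiting metric back to time zero along a singular Ricci flow. We also keep its foundations: Hatcher's theorem for $S^3$, Perelman's work, and the general theory of singular Ricci flows \cite{KL17,BK2}. We do not simplify those. No result of \cite{BK1} is used, and the two main steps of that paper are replaced as follows.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item In \cite[Section 4]{BK1}, a family of partial metrics is completed by subdividing the parameter space, merging small metric balls into nested systems, and inducting over skeleta. This needs a uniform bound on the number of punctures. Here the step is a few lines based on a theorem of McCord \cite{Mc}, and it involves no subdivisions, estimates or bounds.
\item The structure theorem in \cite[Section 2]{BK1} describes the topology of all time slices and the asymptotics of the flow. Its hyperbolic part is obtained by indicating how to repeat the long-time analysis of \cite[Sections 89--91]{KL08} for singular flows. We need just one good component at one time, and we prove its existence in full. The proof avoids the structure theory of singular time slices, convergence of volumes, harmonic parametrizations, embedded minimal disks and incompressibility of tori.
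\end{enumerate}

The non-Hausdorff topology on partial metrics is adapted from \cite{BK1}. Removing balls to study diffeomorphism groups is a familiar device; compare \cite{Na}. In Section~\ref{sec_hyperbolic}, the choice of a limit with fewest cusps and the least area disk estimate are Hamilton's \cite{Ha99}, and the identification of thick limits follows Perelman \cite[Section 7]{Pe2}.

\subsection*{Informal sketch of the argument}
Call the complement of finitely many disjoint balls in $X$ a core. Let $\PP$ be the space of constant curvature metrics defined on cores, or on open sets exhausted by cores. We show that the inclusion $\iota:\metk(X)\to\PP$ is both null-homotopic and a weak equivalence.

For the first assertion, let $g\in\met(X)$. The singular Ricci flow of $g$ contains a compact copy of $X$ from which the ordinary Ricci flow converges to constant curvature. All but finitely many points of this copy can be traced back to time zero, and so the limit metric gives a point of $\PP$. This extends $\iota$ continuously over the convex set $\met(X)$.

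For the second, let $\PP_Z$ be the open set of partial metrics whose domain contains the core $Z$. It deformation retracts to a space of metrics on $Z$, which is weakly equivalent to $\metk(X)$ by Hatcher's theorem. The cores in a given domain are directed by inclusion, so the sets $\PP_Z$ behave like a basis. McCord's theorem says that this suffices.

\section{Preliminaries}\label{sec_prelim}

From now on $(X,g_X)$ and $k$ are as in Theorem~\ref{thm_main}. The manifold $X$ is irreducible and not simply connected. Every metric of constant curvature $\pm1$ on $X$ is isometric to $g_X$, by Mostow \cite{Mo} and de Rham \cite{dR}. Results with an arXiv version are cited by its numbering.

\subsection{Cores and partial metrics}

A \textbf{core} of a closed connected $3$-manifold $Y$ is the complement of the interiors of finitely many (possibly zero) disjoint smooth closed balls. A core is connected and its inclusion is an isomorphism on $\pi_1$. So a core of $X$ cannot lie in a ball, and therefore any two cores of $X$ intersect.

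\begin{lemma}\label{lem_core}
Let $Z$ be a core of a closed connected $3$-manifold $Y$ that is not simply connected.
\begin{enumerate}[label=(\alph*)]
\item Every embedding $f:Z\to X$ extends to a diffeomorphism $Y\to X$. In particular $f(Z)$ is a core.
\item If $Y=X$, the restriction map $\Diff(X)\to\Emb(Z,X)$ is a weak homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each boundary sphere of $f(Z)$ bounds a ball in $X$. If one of these balls contained $f(Z)$, then $Z$ would be a ball with holes by Alexander's theorem, and so simply connected. Hence the interiors of the balls are distinct components of $X\setminus f(Z)$. The union of $f(Z)$ and the balls is open and closed, so it is $X$. Now $f$ extends over the balls, because diffeomorphisms of $S^2$ extend over $D^3$ \cite{Sm}.

(b) The restriction map is locally trivial \cite{Pa60,Ce}, and it is onto by (a). Its fiber is a product of copies of the group of diffeomorphisms of $D^3$ that agree with the identity to infinite order along $\partial D^3$. This group is contractible by Hatcher's theorem \cite{Hat83}.
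\end{proof}

\begin{definition}\label{def_partial}
A \textbf{partial metric} on $X$ is a pair $(W,h)$ such that:
\begin{itemize}
\item $W\subset X$ is either a core, or a nonempty open set each of whose compact subsets lies in a core contained in $W$.
\item $h$ is a smooth metric on $W$, and $(W,h)$ embeds isometrically in $(X,g_X)$.
\end{itemize}
Let $\PP$ be the set of partial metrics. We give it the topology generated by the sets
\[
\PP_{Z,O}=\{(W,h)\in\PP\;:\;Z\subset W,\ h|_Z\in O\},
\]
where $Z$ is a core and $O\subset\met(Z)$ is $C^\infty$-open. The inclusion $g\mapsto(X,g)$ is a continuous map $\iota:\metk(X)\to\PP$.
\end{definition}

\begin{lemma}\label{lem_punctured}
Let $(Y,\bar g)$ be a closed connected $3$-manifold of constant curvature $\pm1$ that is not simply connected. If $S\subset Y$ is finite and $\psi:Y\setminus S\to X$ is an open embedding, then $(\psi(Y\setminus S),\psi_*\bar g)\in\PP$.
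\end{lemma}

\begin{proof}
The complements of small balls around $S$ exhaust $Y\setminus S$. By Lemma~\ref{lem_core}(a), their images are cores and $Y$ is diffeomorphic to $X$. Hence $(Y,\bar g)$ is isometric to $(X,g_X)$.
\end{proof}

\subsection{Ricci flow near constant curvature}

Call a metric $g$ on a closed connected $3$-manifold \textbf{convergent} if its volume-normalized Ricci flow exists for all time and converges smoothly to a metric of nonzero constant curvature. Let $\bar g$ be the limit, scaled to have curvature $\pm1$.

\begin{theorem}[{\cite{Ha82,Ye}; see also \cite[Appendix A]{KY}}]\label{thm_stability}
Metrics of positive sectional curvature are convergent. Every metric of nonzero constant curvature has a neighborhood that consists of convergent metrics, and on which the convergence is uniformly exponential in each $C^m$ for $t\geq1$.
\end{theorem}

On bounded time intervals the flow depends continuously on the initial metric. It follows that \emph{the convergent metrics form an open set, on which $g\mapsto\bar g$ is continuous}.

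\subsection{Ricci flow with surgery}

A \textbf{flow with surgery} means Perelman's Ricci flow with $(r,\delta)$-cutoff \cite{Pe2}, in the conventions of \cite{KL08}, starting from a normalized metric on a closed orientable $3$-manifold. Every metric becomes normalized after scaling. The canonical neighborhood scale $r(t)$ is a fixed positive nonincreasing function. The surgery parameter $\delta(t)$ may be any sufficiently small one. The time slice at a surgery time is the closed manifold obtained after the surgery.

For a point $x$ of a closed Riemannian manifold, let $\rho(x)$ be the supremum of the radii $\rho$ such that $\sec\geq-\rho^{-2}$ on $B(x,\rho)$.

\begin{theorem}[Perelman]\label{thm_surgery}
Every flow with surgery has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $R\geq-\frac{3}{2(t+1/4)}$, and surgery does not increase volume.
\item At a surgery time $t$, each earlier component $N$ is either discarded or is a connected sum of new components and copies of $S^2\times S^1$ and $RP^3$. If $N$ is discarded, then $R>\delta(t)^{-1}r(t)^{-2}$ on $N$ shortly before $t$.
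\item A component of the time-$t$ slice on which $R\geq r(t)^{-2}$ is either diffeomorphic to $S^3$, $RP^3$, $S^2\times S^1$ or $RP^3\#RP^3$, or it satisfies $0<\max\sec\leq2\min\sec$.
\item Suppose that a component $N^+$ arises from $N$ by surgery along separating spheres at time $t$. As $t'\uparrow t$, there are $(1+o(1))$-Lipschitz maps from $N$ at time $t'$ to $N^+$ that are the identity on the part of $N^+$ unaffected by the surgery.
\item If the initial manifold is a spherical space form, the flow is empty after a time that depends only on the initial metric.
\item For each $w>0$ there is an $a\in(0,\frac12)$, independent of the flow, with this property. Let $x$ be a point at time $t\geq1/a$, put $s=\min\{\rho(x),\sqrt t\}$, and suppose that $\vol B(x,s)\geq ws^3$. Then $\rho(x)\geq a\sqrt t$, the ball $B(x,a\sqrt t)$ is unaffected by surgery during $[(1-a)t,t]$, and $|{\Rm}|\leq(at)^{-1}$ on it during this period.
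\end{enumerate}
\end{theorem}

Parts (a)--(c) are in \cite[Sections 3--5]{Pe2} and \cite[Sections 67--80]{KL08}. Parts (d) and (e) are in \cite[1.3--1.4]{Pe3}; see also \cite[Proposition 15.12]{MT} and \cite{CM}. Part (f) combines \cite[6.8 and 7.3]{Pe2}; see also \cite[Section 3.1]{Ba}.

Suppose that the initial manifold is $X$. Since $X$ is irreducible and is not $RP^3$, part (b) shows that each slice has exactly one component diffeomorphic to $X$, until that component is discarded. All other components are spheres, so (d) applies at every surgery. If $X$ is hyperbolic, its component is never discarded, by (b) and (c).

\subsection{Singular Ricci flows}

A \textbf{Ricci flow spacetime} is a $4$-manifold $\M$ with a submersion $\mathfrak t:\M\to[0,\infty)$, a vector field $\partial_{\mathfrak t}$ with $\partial_{\mathfrak t}\mathfrak t=1$, and metrics $g$ on the slices $\M_t=\mathfrak t^{-1}(t)$, such that $\partial\M=\M_0$ and $\mathcal L_{\partial_{\mathfrak t}}g=-2\Ric$. The maximal trajectories of $\partial_{\mathfrak t}$ are its \textbf{worldlines}. A set \textbf{survives} until time $t$ if the worldlines through it all meet $\M_t$. A flow with surgery gives a spacetime once the regions removed and added by surgery are deleted.

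For spacetimes with the same initial manifold, $\M^j\to\M$ means that there are time-preserving embeddings $\Phi_j$ into $\M^j$, defined on open sets exhausting $\M$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item $\Phi_j|_{\M_0}$ tends to the identity, and the pullbacks under $\Phi_j$ of the metrics and time vector fields tend to those of $\M$, smoothly on compact sets.
\item For all $T$ and $Q$ there is a compact $L\subset\M$ such that $\Phi_j(L)$ contains $\{\mathfrak t\leq T,\ R\leq Q\}\subset\M^j$ for large $j$.
\end{enumerate}

\begin{theorem}[Kleiner--Lott, Bamler--Kleiner]\label{thm_singular}
Each closed orientable Riemannian $3$-manifold $(Y,g)$ is the initial slice of a spacetime $\M(g)$, its singular Ricci flow, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Isometries of initial slices extend uniquely to isomorphisms of the spacetimes, and scaling $g$ rescales $\M(g)$ parabolically.
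\item On $\{\mathfrak t\leq T\}$, the scalar curvature is proper and bounded below.
\item If $g_j\to g$, then $\M(g_j)\to\M(g)$.
\item If $g$ is normalized and $\M^j$ are flows with surgery starting at $g$ with $\delta_j\leq1/j$, then $\M^j\to\M(g)$.
\item In each component of each slice, all but finitely many points survive until time $0$.
\end{enumerate}
\end{theorem}

Existence, (b) and (e) are \cite[Theorems 1.3, 4.1 and 1.13]{KL17}. Parts (a), (c) and (d) are the uniqueness, stability and convergence theorems \cite[Theorems 1.3, 1.5, 1.7, the Addendum, and Corollary 1.6]{BK2}. By (b), a worldline can be continued as long as the curvature along it stays bounded.

\section{The partial metric defined by a terminal component}\label{sec_canonical}

In this section $X$ is orientable. A component $C$ of a slice of $\M(g)$ is \textbf{terminal} if it is compact, it is not simply connected, and its metric $g_C$ is convergent.

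Given such a $C$, let $W\subset X$ be the set of points whose worldlines meet $C$, and let $F:W\to C$ be the map along the worldlines. By Theorem~\ref{thm_singular}(e), $F$ is a diffeomorphism onto the complement of a finite set. Lemma~\ref{lem_punctured} gives
\[
\Psi(g):=(W,F^*\bar g_C)\in\PP .
\]

\begin{proposition}\label{prop_psi}
Suppose that $\M(g)$ has a terminal component for every $g\in\met(X)$. Then each slice has at most one, $\Psi(g)$ does not depend on the choice of $C$, and $\Psi:\met(X)\to\PP$ is a continuous extension of $\iota$.
\end{proposition}

\begin{proof}
Let $C\subset\M(g)_t$ and $C'\subset\M(g)_{t'}$ be terminal, with $t\leq t'$. The corresponding sets $W$ and $W'$ contain cores, so they intersect. Thus some worldline meets both $C$ and $C'$.

Let $[t,t_+)$ be the maximal interval of the ordinary Ricci flow starting from $C$ at time $t$. By uniqueness for that flow and Theorem~\ref{thm_singular}(b), $C$ survives throughout this interval and evolves by that flow. If $t_+<\infty$, the curvature blows up at every point of $C$, because $g_C$ is convergent. Since a worldline from $C$ reaches $C'$, we have $t'<t_+$, and $C'$ is the image of $C$ at time $t'$. So $W=W'$ and the two limit metrics correspond. This proves the first two assertions.

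If $g\in\metk(X)$, the initial slice is terminal, and so $\Psi(g)=\iota(g)$.

Finally let $g_j\to g$, let $\Phi_j$ be given by Theorem~\ref{thm_singular}(c), and let $C\subset\M(g)_t$ be terminal. For large $j$, the set $C_j=\Phi_j(C)$ is a compact component of $\M(g_j)_t$, and $\Phi_j^*g_{C_j}\to g_C$. By the remark after Theorem~\ref{thm_stability}, $C_j$ is terminal and $\Phi_j^*\bar g_{C_j}\to\bar g_C$. Let $Z\subset W$ be a core. The worldline segments joining a compact neighborhood of $Z$ to $C$ fill a compact set. By (C1) and continuous dependence for ordinary differential equations, $Z\subset W_j$ for large $j$, and $\Phi_j^{-1}\circ F_j\to F$ smoothly on $Z$. Hence $F_j^*\bar g_{C_j}\to F^*\bar g_C$ on $Z$, which means that $\Psi(g_j)\to\Psi(g)$. As $\met(X)$ is metrizable, $\Psi$ is continuous.
\end{proof}

\section{From partial metrics to global metrics}\label{sec_extension}

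Here $X$ need not be orientable. The aim of the section is the following.

\begin{proposition}\label{prop_weak}
The inclusion $\iota:\metk(X)\to\PP$ is a weak homotopy equivalence.
\end{proposition}

We use McCord's criterion, which holds for arbitrary topological spaces. An open cover $\mathcal U$ is \textbf{basis-like} if, whenever $U,U'\in\mathcal U$ and $p\in U\cap U'$, there is a $U''\in\mathcal U$ with $p\in U''\subset U\cap U'$.

\begin{theorem}[{\cite[Theorem 6]{Mc}}]\label{thm_mccord}
Let $f:A\to B$ be continuous and let $\mathcal U$ be a basis-like open cover of $B$. If $f^{-1}(U)\to U$ is a weak homotopy equivalence for every $U\in\mathcal U$, then so is $f$.
\end{theorem}

For a core $Z\subset X$, let $\C(Z)\subset\met(Z)$ consist of the metrics that embed isometrically in $(X,g_X)$. Thus $\C(X)=\metk(X)$. Let $G$ be the compact Lie group $\isom(X,g_X)$.

\begin{lemma}\label{lem_restriction}
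The map $\Emb(Z,X)\to\C(Z)$, $f\mapsto f^*g_X$, is a principal $G$-bundle, and restriction $\C(X)\to\C(Z)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_weak} assuming Lemma~\ref{lem_restriction}]
The open sets $\PP_Z=\{(W,h):Z\subset W\}$ cover $\PP$. If $(W,h)\in\PP_Z\cap\PP_{Z'}$, there is a core $Z''$ with $Z\cup Z'\subset Z''\subset W$, and then $(W,h)\in\PP_{Z''}\subset\PP_Z\cap\PP_{Z'}$. So the cover is basis-like.

The subspace $\{(Z,h):h\in\C(Z)\}$ of $\PP_Z$ is homeomorphic to $\C(Z)$, and $q(W,h)=(Z,h|_Z)$ is a continuous retraction onto it. Any open set that contains $q(p)$ also contains $p$. Hence the homotopy that equals the identity for $0\leq s<1$ and $q$ for $s=1$ is continuous, and $q:\PP_Z\to\C(Z)$ is a homotopy equivalence.

Now $\iota^{-1}(\PP_Z)=\C(X)$, and $q\circ\iota$ is the restriction map of Lemma~\ref{lem_restriction}. So $\iota^{-1}(\PP_Z)\to\PP_Z$ is a weak homotopy equivalence, and Theorem~\ref{thm_mccord} applies.
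\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_restriction}]
First, any isometric immersion of a core of $(X,g_X)$ into $(X,g_X)$ is the restriction of an element of $G$. Indeed, the preimage of the core in the universal cover $\widetilde X$ is connected and simply connected. The immersion lifts to it, and the lift is the restriction of an isometry of $\widetilde X$. This isometry descends to a local isometry $X\to X$, which has degree one because it preserves the volume density.

By this and Lemma~\ref{lem_core}(a), the fibers of $f\mapsto f^*g_X$ are the orbits of the free action of $G$ by composition. The map is also closed. For if $f_j^*g_X\to f^*g_X$, then all derivatives of the maps $f_j$ are bounded, since they are isometries for a convergent sequence of metrics. A subsequence converges smoothly to an immersion inducing $f^*g_X$, which lies in $Gf$. Thus $\C(Z)=\Emb(Z,X)/G$. A free action of a compact Lie group on a metrizable space is a principal bundle \cite{Gl}.

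Restriction $\Diff(X)\to\Emb(Z,X)$ is therefore a map of principal $G$-bundles. It is a weak homotopy equivalence by Lemma~\ref{lem_core}(b), and hence so is the induced map of bases.
\end{proof}

\begin{corollary}\label{cor_criterion}
If $\iota$ extends to a continuous map $\met(X)\to\PP$, then $\metk(X)$ is contractible.
\end{corollary}

\begin{proof}
Since $\met(X)$ is convex, the weak equivalence $\iota$ is null-homotopic. So $\metk(X)$ is weakly contractible. The map $g\mapsto\bar g$ exhibits it as a retract of an open subset of a Fr\'echet space. It is therefore an absolute neighborhood retract, and so it is contractible \cite[Theorem 15]{Pa66}.
\end{proof}

\section{Proof of Theorem~\ref{thm_main} for spherical space forms}\label{sec_spherical}

Let $k=1$, so that $X$ is orientable. By Proposition~\ref{prop_psi} and Corollary~\ref{cor_criterion}, it suffices to find a terminal component in each $\M(g)$.

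Scale $g$ to be normalized and take flows with surgery $\M^j\to\M(g)$ as in Theorem~\ref{thm_singular}(d). Let $N^j_t$ be the component of $\M^j_t$ diffeomorphic to $X$. By Theorem~\ref{thm_surgery}(e), it is discarded at a time $\omega_j\leq T$, where $T$ is independent of $j$. Fix $Q\geq r(T)^{-2}$ larger than the scalar curvature of $g$. For large $j$, Theorem~\ref{thm_surgery}(b) gives $R>Q$ on $N^j_t$ shortly before $\omega_j$.

Let $[t_j,\omega_j)$ be the largest interval ending at $\omega_j$ on which $\min_{N^j_t}R\geq Q$. Then $t_j>0$. Since $X$ is not $S^3$ or $RP^3$, Theorem~\ref{thm_surgery}(c) gives $0<\max\sec\leq2\min\sec$ on $N^j_{t_j}$. A component that has just received a surgery cap contains an almost cylindrical region and cannot satisfy this inequality. So the component evolves smoothly across $t_j$, and $\min R=Q$ at that time. Its sectional curvatures then lie in $[Q/12,Q/3]$.

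By (C1) and (C2), for large $j$ the set $\Phi_j^{-1}(N^j_{t_j})$ is a component of $\M(g)_{t_j}$ that is diffeomorphic to $X$ and has positive sectional curvature. It is terminal by Theorem~\ref{thm_stability}. \qed

\section{Proof of Theorem~\ref{thm_main} for hyperbolic manifolds}\label{sec_hyperbolic}

Let $k=-1$, and assume until the last subsection that $X$ is orientable. Again it suffices to find a terminal component in $\M=\M(g)$ for normalized $g$. Take $\M^j\to\M$ as in Theorem~\ref{thm_singular}(d). Perelman's convergence theorem cannot simply be quoted, because the time at which it takes effect in $\M^j$ might tend to infinity with $j$. We use two standard facts of Riemannian geometry.

\begin{theorem}[{\cite[Theorems 1.1 and 8.1]{SY}}]\label{thm_collapse}
There is a $w_0>0$ such that every metric on a closed orientable hyperbolic $3$-manifold has a point $x$ with $\vol B(x,\rho(x))\geq w_0\rho(x)^3$.
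\end{theorem}

This is the collapsing theorem, together with the fact that such a manifold has infinite fundamental group and is not a graph manifold.

\begin{theorem}[{\cite[Theorem 8.1]{Ha99}, \cite[Lemma 90.11]{KL08}}]\label{thm_rigidity}
Let $(H,x)$ be a pointed, orientable, complete, noncompact hyperbolic $3$-manifold of finite volume. For each $\zeta>0$ there is a $\xi>0$ with this property. Let $H'$ be another such manifold with at least as many cusps, and let $f:B(x,1/\xi)\to H'$ be an embedding for which $f^*g_{H'}$ is $\xi$-close to $g_H$ in $C^{[1/\xi]}$. Then on $B(x,1/\zeta)$ the map $f$ is $\zeta$-close in $C^{[1/\zeta]}$ to an isometry $H\to H'$.
\end{theorem}

We shift time so that the flows start at $t=\frac14$, and \emph{we measure all geometric quantities at time $t$ in the metric $\tg=g_t/4t$}. Then $R\geq-6$. Along worldlines,
\begin{equation}\label{eq_flow}
t\,\partial_t\tg=-\tfrac12E,\qquad\text{where }E=\Ric+2\tg .
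\end{equation}
If $f$ is a map into $\M_t$, we write $f^s$ for its transport along worldlines to $\M_{st}$, when this is defined.

\subsection{Thick points}

Call a point $x$ of a possibly incomplete Riemannian $3$-manifold \textbf{$w$-thick} if $\vol B(x,r)\geq wr^3$ for all $r\in(0,1]$. Under smooth convergence on compact sets, points that converge to a $w$-thick point are eventually $w/2$-thick.

\begin{lemma}\label{lem_local}
\begin{enumerate}[label=(\alph*)]
\item The slices $\M_t$ have bounded volume. For some $w_1>0$, every sufficiently late slice contains a $w_1$-thick point.
\item For each $w>0$ there is a $b>0$ such that the following holds uniformly over $w$-thick points $x\in\M_t$. For large $t$, the ball $B(x,b)$ is relatively compact and the injectivity radius at $x$ is at least $b$. For every $m$, $\sup_{B(x,b)}|\nabla^mE|\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

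\begin{proof}
In $\M^j$ we have $t\frac{d}{dt}\vol=-\frac14\int(R+6)$ between surgeries, and surgeries do not increase volume. By (C1) and Fatou's lemma,
\begin{equation}\label{eq_integral}
\vol\M_t\leq\vol(X,g),\qquad\int_{1/4}^\infty\int_{\M_t}(R+6)\,d{\vol}\,\frac{dt}{t}\leq4\vol(X,g).
\end{equation}

(a) Apply Theorem~\ref{thm_collapse} to the copy of $X$ in $\M^j_t$, obtaining a point $x_j$. By volume comparison, $\vol B(x_j,r)\geq cw_0r^3$ for all $r\leq\rho(x_j)$, where $c>0$ is universal. For large $t$, Theorem~\ref{thm_surgery}(f) gives $\rho(x_j)\geq a$ and $|{\Rm}|\leq1/a$ on $B(x_j,a)$, for some $a \in (0,1)$ independent of $j$ and $t$. By (C2), a subsequence of these balls converges to a ball in $\M_t$. Its center is $cw_0a^3$-thick.

(b) For large $j$, the point $\Phi_j(x)$ is $w/2$-thick, so Theorem~\ref{thm_surgery}(f) applies to it. Let $j\to\infty$ and use Theorem~\ref{thm_singular}(b). We get an $a=a(w)\in(0,\frac12)$ such that, for large $t$, the ball $B(x,a)$ is relatively compact and survives back to time $(1-a)t$, with $|{\Rm}|\leq1/a$ on it throughout. With the volume bound, this bounds the injectivity radius at $x$ from below \cite{CGT}.

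Now take any sequence of $w$-thick points at times $t_i\to\infty$. By Shi's estimates, the parabolically rescaled flows on slightly smaller neighborhoods subconverge smoothly. The integrand in \eqref{eq_integral} is nonnegative, and its integral over $t\geq t_i/2$ tends to zero. So the limit has $R\equiv-6$, that is, its unnormalized scalar curvature is $-3/2t$. The unnormalized equation $\partial_tR=\Delta R+\frac23R^2+2|{\Ric^\circ}|^2$ then forces $\Ric^\circ=0$. Thus $E=0$ in every such limit, which proves (b).
\end{proof}

Let $(H,x)$ be a pointed complete hyperbolic manifold. An \textbf{$\eps$-chart at time $t$}, modeled on $(H,x)$, is an embedding $f:B(x,1/\eps)\to\M_t$ such that, for all $s\in[1,2]$, the map $f^s$ is defined and $(f^s)^*\tg$ is $\eps$-close to $g_H$ in $C^{[1/\eps]}$. Its center is $f(x)$.

\begin{lemma}\label{lem_charts}
Let $x_i\in\M_{t_i}$ be $w$-thick, with $t_i\to\infty$. After passing to a subsequence, the $x_i$ are centers of $\eps_i$-charts with $\eps_i\to0$, all modeled on one complete hyperbolic manifold $(H,x)$ of finite volume.
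\end{lemma}

\begin{proof}
\emph{Step 1: Lemma~\ref{lem_local}(b) extends to balls of any radius.} Let $D\geq b$ be the supremum of the radii for which its assertions on relative compactness and on $E$ hold. Suppose that $D<\infty$. Along any sequence of $w$-thick points with times tending to infinity, the $D$-balls subconverge smoothly on compact sets to a hyperbolic ball $B=B(x,D)$. Its exponential map is a surjective local isometry $e:\mathbb B\to B$, where $\mathbb B=B(o,D)\subset\HH^3$, and $e$ is injective on $B(o,b)$.

We bound the multiplicity of $e$, in the spirit of \cite{CGT}. Let $z_1,\dots,z_N$ be distinct points with the same image. Choose $\phi_l\in\isom(\HH^3)$ with $\phi_l(z_1)=z_l$ and $e\circ\phi_l=e$ near $z_1$. For $l\neq m$, the isometry $\phi=\phi_m\phi_l^{-1}$ satisfies $e\circ\phi=e$ near $z_l$, and hence on the convex set $\mathbb B\cap\phi^{-1}\mathbb B$. If $\phi$ moved $o$ by less than $b$, injectivity on $B(o,b)$ would make $\phi$ the identity, which it is not. So the points $\phi_l^{-1}(o)\in B(o,2D)$ are $b$-separated, and $N\leq N(D,b)$.

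For $z\in\mathbb B$ and $r\leq1$ we deduce that
\[
\vol B(e(z),r)\geq\vol\big(B(z,r)\cap\mathbb B\big)/N(D,b)\geq2w'r^3,
\]
where $w'>0$ depends only on $D$ and $b$. Consequently, for each $D'<D$ and all large $t$, every point within distance $D'$ of a $w$-thick point of $\M_t$ is $w'$-thick. Applying Lemma~\ref{lem_local}(b) with $w'$ at these points increases $D$, a contradiction.

Thus $(\M_{t_i},\tg,x_i)$ subconverges to a complete hyperbolic manifold $(H,x)$, whose volume is finite by \eqref{eq_integral}. Let $f_i$ be embeddings that realize the convergence.

\emph{Step 2: the embeddings survive.} Fix a closed ball $L\subset H$ about $x$ of radius at least $1$. Let $[1,s_i)\subset[1,2)$ be the largest interval of values $s$ for which $f_i^s$ is defined on $L$ and distorts lengths by a factor of at most $2$. For these $s$, the point $f_i^s(x)$ is uniformly thick and $f_i^s(L)$ lies within bounded distance of it. By Step 1, $E$ and its derivatives tend to zero on $f_i^s(L)$, uniformly in $s$. Integrating \eqref{eq_flow} gives $(f_i^s)^*\tg\to g_H$ smoothly on $L$, uniformly in $s<s_i$. In particular the curvature stays bounded, so $f_i^s|_L$ continues past $s_i$. Hence $s_i=2$ for large $i$. A diagonal argument over $L$ finishes the proof.
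\end{proof}

\subsection{Spanning disks}

For a smooth embedded loop $c$ in $\M_t$, let $A_j(c)\in[0,\infty]$ be the infimal area of Lipschitz disks in $\M^j_t$ that span $\Phi_j\circ c$. Put $A(c)=\limsup_jA_j(c)$. This is finite for null-homotopic loops in the initial slice. If $c$ and $c'$ are joined by a smooth homotopy of area $\alpha$ in $\M_t$, then $A(c')\leq A(c)+\alpha$.

\begin{lemma}[{cf.\ \cite[Section 11]{Ha99}, \cite[1.2]{Pe3}}]\label{lem_area}
Suppose that $A(c)<\infty$, and that $c^{s'}$ is defined and has total curvature at most $\theta$ for all $s'\in[1,s]$. Then
\[
A(c^s)+2\pi-\theta\leq s^{-1/4}\big(A(c)+2\pi-\theta\big).
\]
\end{lemma}

\begin{proof}
By (C1), it suffices to prove the corresponding inequality for a loop that follows worldlines in $\M^j$. At any time, the infimal area is attained by a branched minimal disk $u$, smooth up to the boundary, by the theorems of Morrey and Hildebrandt. Let $T$ be its tangent plane and $K_u$ its Gauss curvature. Minimality gives $\sec(T)\geq K_u$, so
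\[
\tr_TE=\tfrac12R+\sec(T)+4\geq1+K_u .
\]
The Gauss--Bonnet formula, in which branch points have the favorable sign, gives $\int K_u\geq2\pi-\theta$. Keeping $u$ fixed and using \eqref{eq_flow}, we obtain
\[
t\frac{d}{dt}\area(u)=-\frac14\int_u\tr_TE\leq-\frac14\big(\area(u)+2\pi-\theta\big).
\]
Between surgeries the infimal area is continuous, and its upper forward derivative obeys the same bound. At a surgery it does not jump up, by Theorem~\ref{thm_surgery}(d). Integration gives the lemma.
\end{proof}

\subsection{Existence of a terminal component}

Let $\mathcal H$ be the set of manifolds $H$ that occur in Lemma~\ref{lem_charts}, for all choices of $w$ and of the sequence. It is nonempty by Lemma~\ref{lem_local}(a). If some $H\in\mathcal H$ is closed, the images of the charts are compact components whose metrics $\tg$ converge to $g_H$. These are eventually terminal by Theorem~\ref{thm_stability}, and we are done.

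Suppose instead that every member of $\mathcal H$ has cusps. Choose a limit $(H,x)$ with the fewest.

\smallskip
\noindent\textbf{Claim.} \emph{There are $\eps_n$-charts $f_n$ at times $t_n=2^nt_0$, modeled on $(H,x)$, such that $\eps_n\to0$ and $f_{n+1}^{-1}\circ f_n^2$ tends to the identity smoothly on compact sets.}
\smallskip

There is a $w>0$, depending only on $(H,x)$, such that $f^2(x)$ is $w$-thick for every sufficiently accurate chart $f$ modeled on $(H,x)$. By Lemma~\ref{lem_charts}, every $w$-thick point at a large time $t$ is the center of an $\eps(t)$-chart modeled on some member of $\mathcal H$, where $\eps(t)\to0$.

Fix a small $\xi>0$ and let $f_0$ be a $\xi$-chart modeled on $(H,x)$ at a sufficiently late time $t_0$. Given a $\xi$-chart $f_n$ at time $t_n$, let $u$ be an $\eps(t_{n+1})$-chart centered at $f_n^2(x)$ and modeled on $H'\in\mathcal H$. Then $u^{-1}\circ f_n^2$ is an almost isometric embedding of a large ball of $H$ into $H'$. By Theorem~\ref{thm_rigidity}, it is close to an isometry $H\to H'$. Among the finitely many such isometries, let $I$ be the closest to it on $B(x,1)$. Then $f_{n+1}=u\circ I$ restricts to a $2\eps(t_{n+1})$-chart, which is in particular a $\xi$-chart. So the induction continues, and $\eps_n\to0$. Now that the errors tend to zero, Theorem~\ref{thm_rigidity} shows that $f_{n+1}^{-1}\circ f_n^2=I^{-1}\circ u^{-1}\circ f_n^2$ tends to the identity. This proves the claim.

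Take a horospherical torus $\Sigma$ in a cusp of $H$. Choose $n_0$ so that, for $n\geq n_0$, the maps $f_{n+1}$ and $f_n^2$ are defined and close to each other on a fixed neighborhood of $\Sigma$. By Theorem~\ref{thm_singular}(e), after replacing $\Sigma$ by a nearby parallel torus we may assume that $f_{n_0}(\Sigma)$ survives back to the initial slice. This gives a map $\Sigma\to X$. The group $\pi_1X$ is torsion free and contains no $\mathbb Z^2$, so some essential simple loop $c_0\subset\Sigma$ becomes null-homotopic in $X$. Lemma~\ref{lem_area} gives $A(f_{n_0}\circ c_0)<\infty$. By the same lemma and induction, $A(f_n\circ c_0)<\infty$ for all $n\geq n_0$.

Let $c\subset H$ be a closed horocycle homotopic to $c_0$, so far out in the cusp that its length is less than $1$. Its total curvature equals its length. For large $n$, the domain of $f_n$ contains the homotopy, so $a_n=A(f_n\circ c)$ is finite. Moreover the loops $f_n^s\circ c$ with $s\in[1,2]$ have total curvature at most $\pi$. By the claim, $f_n^2\circ c$ and $f_{n+1}\circ c$ are joined by a homotopy of area $o(1)$. Lemma~\ref{lem_area} now yields
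\[
a_{n+1}+\pi\leq2^{-1/4}(a_n+\pi)+o(1).
\]
Hence $a_n+\pi\to0$, which is impossible since $a_n\geq0$. So $\M$ has a terminal component, and Theorem~\ref{thm_main} holds for orientable $X$.

\subsection{The nonorientable case}

Let $\widehat X\to X$ be the orientation cover and $\sigma$ its deck involution. For $g\in\met(X)$, let $\hat g$ be its lift. By Theorem~\ref{thm_singular}(a), $\sigma$ extends to an involution of $\M(\hat g)$. It preserves a terminal component $C$, since a slice contains at most one, and it preserves $\bar g_C$. The backward flow $\psi:C\setminus S\to\widehat X$, where $S$ is finite, is equivariant.

The action on $C$ is free. Otherwise a small distance sphere about a fixed point, chosen to avoid $S$, would be carried by $\psi$ to an invariant sphere in $\widehat X$. That sphere bounds exactly one ball. The ball would be invariant, and $\sigma$ would have a fixed point in $\widehat X$ by Brouwer's theorem.

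So $C/\sigma$ is a closed hyperbolic manifold, and $\psi$ descends to an open embedding of the complement of a finite set into $X$. By Lemma~\ref{lem_punctured}, $\Psi(\hat g)$ descends to a partial metric on $X$. The convergence on compact sets in the proof of Proposition~\ref{prop_psi} descends as well. We obtain a continuous extension $\met(X)\to\PP$ of $\iota$, and Corollary~\ref{cor_criterion} completes the proof of Theorem~\ref{thm_main}. \qed

\end{document}
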